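# Toda lattice selected by the self-consistent nonequilibrium steady state of a coarse grained chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Toda potential has been proposed for coarse grained carbon nanotubes in nonequilibrium steady states (NESS), on the basis of the Smoluchowski equation and a hypothesis about the stationary density. This paper replaces the hypothesis by an exact criterion, for an overdamped chain with coupled longitudinal and flexural coordinates. Stationarity in a linear temperature profile does not restrict the potential. Requiring that no heat leak from the interior, over a range of temperatures and loads, restricts it to solutions of $\Delta V=a-bV_x$. For a longitudinal chain these are precisely the Toda potential and its harmonic limit. In this class the self-consistent NESS is unique and explicit, and Fourier's law is exact at every length and temperature difference. For the Toda potential, the streamlines of the stationary probability current converge to a flow in which every second bead obeys the canonical Toda equations.

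## I. Introduction

The Toda lattice is a chain with exponential interaction that carries solitons [1] and is integrable through a Lax pair [2]. It is usually singled out among nearest neighbor chains by this integrability; see [3] for recent work on its rigidity. The closely related Volterra lattice of Kac and van Moerbeke is mapped onto it by pairing adjacent sites [4].

The length dependence of heat conduction in low dimensional systems has often been associated with such dynamics. Koh and Maruyama [5] argued that the NESS of a single-walled carbon nanotube (SWCNT) itself produces a Toda potential. They use the Smoluchowski equation with a linear temperature profile, and assume that neighboring densities differ by a factor $Ce^{ax}$. Their argument is heuristic. It neither constructs the steady state nor excludes other potentials, and it does not derive the Toda equations of motion.

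A standard way to represent unresolved degrees of freedom is to give each bead a heat bath and require that the interior baths exchange no energy on average [6]. For harmonic crystals this self-consistent model has a unique temperature profile and obeys Fourier's law [7]. For pinned anharmonic crystals with inertia, Bonetto, Lebowitz, Lukkarinen and Olla [8] proved existence of a profile and local uniqueness near equilibrium. They left global uniqueness and uniform bounds on the profile open.

Two exact results on overdamped systems are closest to this work. O'Connell and Ortmann [9] showed that a skew-symmetry condition yields product invariant measures regardless of the potential. Liu, Agarwalla, Wang and Li [10] solved the case of two beads and found a conductance proportional to $\langle V''\rangle$. They noted that this average is independent of temperature for the Toda potential as well as the harmonic one. Two beads have no interior bath, so self-consistency does not arise there.

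This study treats chains of any length. Section II classifies the potentials compatible with a linear self-consistent profile (Theorem 1) and proves global uniqueness of their NESS (Theorem 2). Section III derives the Toda equations of motion (Theorem 3) and lists conductivities. Sections IV and V give the discussion and conclusion.

## II. Theoretical modeling

### A. System definition

There are $N\ge2$ beads with coordinates $q_i\in\mathbb R^d$, where $d=1+m$ and $m\ge0$. The bond $r_j=q_{j+1}-q_j=(x_j,y_j)$ has a longitudinal component $x_j$ and $m$ flexural components $y_j$. A constant load $P=(P_x,P_y)$ acts on the two ends, so the energy is

$$U=\sum_{j=1}^{N-1}W(r_j),\qquad W(r)=V(r)+P\cdot r .$$

Loads range over $D=I\times\mathbb R^m$, with $I$ an open interval. The potential $V$ is smooth and satisfies:

- **(A1)** For each $P\in D$, the function $r\cdot\nabla W(r)$ is bounded below.
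- **(A2)** $|\Delta V|\le \text{const}\,(1+|\nabla V|)$.

Convexity is not assumed. FPUT, Morse and Toda bonds qualify, with or without a harmonic bending energy. Applying (A1) to nearby loads shows that both $r\cdot\nabla W$ and $W$ grow at least linearly in $|r|$.

Bead $i$ has a bath at temperature $T_i>0$, with $T_1=T_L$, $T_N=T_R$ and $k_B=1$:

$$\xi\,dq_i=-\nabla_iU\,dt+\sqrt{2\xi T_i}\,dB_i. \tag{1}$$

The $B_i$ are independent Brownian motions. The friction $\xi$ is set to 1 except in formulas where it is displayed.

Write $\partial_j$ for the gradient in $r_j$, so that $\nabla_i=\partial_{i-1}-\partial_i$, and put $g_j=\nabla W(r_j)$. Bond quantities with index $0$ or $N$ are zero. The density of the bonds obeys the Smoluchowski equation

$$\partial_t\rho=\sum_{i=1}^N\nabla_i\cdot\big(T_i\nabla_i\rho+\rho\,\nabla_iU\big),\qquad \nabla_iU=g_{i-1}-g_i. \tag{2}$$

### B. Thermal fluctuation and heat flow in the Smoluchowski picture

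For every temperature profile, Eq. (2) has a unique stationary probability density $\rho$, which is smooth and positive. With averages taken in $\rho$, define

$$c_j=\langle\Delta V(r_j)\rangle,\quad G_j=\langle|g_j|^2\rangle,\quad C_i=\langle g_{i-1}\cdot g_i\rangle,\quad s_i=\nabla_i\ln\rho .$$

Note that $C_1=C_N=0$. Appendix A proves existence, uniqueness and the identities

$$\langle g_j\rangle=0,\qquad 2G_j=(T_j+T_{j+1})c_j+C_j+C_{j+1}, \tag{3}$$

$$\langle s_i\cdot g_{i-1}\rangle=-c_{i-1},\qquad \langle s_i\cdot g_i\rangle=c_i,\qquad \sum_iT_i\langle|s_i|^2\rangle=2\sum_jc_j. \tag{4}$$

The heat supplied by bath $i$ is the Stratonovich increment $\nabla_iU\circ dq_i$ [11]. Its mean rate is

$$Q_i=\langle T_i\nabla_i^2U-|\nabla_iU|^2\rangle=T_i(c_{i-1}+c_i)-G_{i-1}-G_i+2C_i .$$

By Eq. (3), $Q_i=J_i-J_{i-1}$, where the heat current through bond $j$ is

$$J_j=\tfrac12(T_j-T_{j+1})\,c_j+\tfrac12(C_j-C_{j+1}). \tag{5}$$

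A profile is **self-consistent** if $Q_i=0$ for $1<i<N$, that is, if $J_j$ does not depend on $j$. This expresses that a suspended tube exchanges heat only through its ends.

Let $\langle\cdot\rangle_{T,P}$ denote the one-bond Gibbs average with weight $e^{-W/T}$, and put $c(T,P)=\langle\Delta V\rangle_{T,P}$. This Gibbs state is the stationary state for $N=2$ and $T_1=T_2=T$. Eq. (3) therefore gives

$$\langle\nabla W\rangle_{T,P}=0,\qquad \langle|\nabla W|^2\rangle_{T,P}=T\,c(T,P)>0. \tag{6}$$

### C. Smoluchowski picture in NESS

For an arbitrary profile, set $\theta_j=(T_j+T_{j+1})/2$ and $\delta_j=T_j-T_{j+1}$. Consider the probability density

$$\nu\propto\prod_{j=1}^{N-1}e^{-W(r_j)/\theta_j}. \tag{7}$$

Since $\theta_{i-1}-T_i=\delta_{i-1}/2$ and $T_i-\theta_i=\delta_i/2$,

$$T_i\nabla_i\nu+\nu\nabla_iU=-\tfrac12(\delta_{i-1}\partial_{i-1}+\delta_i\partial_i)\nu. \tag{8}$$

On inserting this in Eq. (2), the pure second derivatives telescope. What remains is

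$$-\frac\nu2\sum_{i=2}^{N-1}(\delta_i-\delta_{i-1})\frac{g_{i-1}\cdot g_i}{\theta_{i-1}\theta_i}.$$

This vanishes when $\delta_j$ is constant. Conversely, suppose it vanishes identically. Place $r_{i-1}=r_i$ at a noncritical point of $W$ and all other bonds at a minimum. Only one term survives, so $\delta_i=\delta_{i-1}$.

No other product state is possible. If the bonds are independent, test Eq. (2) against functions of $r_j$ alone and use $\langle g_{j\pm1}\rangle=0$. The marginal of $r_j$ then solves the two-bead equation, so $\rho=\nu$. Together with Eq. (5), this proves the following.

**Proposition.** *The NESS has independent bonds if and only if the profile is linear. In that case it equals $\nu$, and*

$$J_j=\frac\delta2\,c(\theta_j,P),\qquad \delta=\frac{T_L-T_R}{N-1}. \tag{9}$$

For scalar bonds the product form is an instance of the skew-symmetry mechanism of [9], and for $N=2$ Eq. (9) is the formula of [10]. The consequence needed here is that **every** admissible potential has a NESS in a linear profile. Stationarity alone cannot select the Toda potential.

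### D. Selection of the potential

Consider three conditions on $V$.

- **(i)** For one length $N\ge3$, the linear profile is self-consistent for all $(T_L,T_R,P)$ in a nonempty open subset of $(0,\infty)^2\times D$.
- **(ii)** For one pair $T_L>T_R$ and all $P$ in a nonempty open subset of $D$, the currents of the linear profile satisfy $\max_jJ_j/\min_jJ_j\to1$ as $N\to\infty$.
- **(iii)** There are constants $a,b$ such that, with $V_x=\partial V/\partial x$,

$$\Delta V=a-bV_x\quad\text{on }\mathbb R^d. \tag{10}$$

If (iii) holds, Eq. (6) gives $c(T,P)=a+bP_x$, and Eq. (9) yields (i) and (ii). The converse takes four steps.

*Step 1: $c$ does not depend on $T$.* Under (i), Eq. (9) gives $c(\theta_1,P)=c(\theta_2,P)$ on an open set of $(\theta_1,\theta_2,P)$, because the map $(T_L,T_R)\mapsto(\theta_1,\theta_2)$ is invertible. Under (ii), the $\theta_j$ become dense in $[T_R,T_L]$, so $c(\cdot,P)$ is constant there. In either case $\partial_Tc=0$ on an open set.

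The function $c$ is a ratio of absolutely convergent Laplace transforms in the variables $(1/T,P/T)$. It is therefore real analytic on the connected set $(0,\infty)\times D$. Hence $c=c(P)$ everywhere.

*Step 2: $c$ does not depend on $P_y$.* This step uses high temperatures and is in the spirit of Nelson's proof of Liouville's theorem [12]. Let $P,P'\in D$ have the same longitudinal component, with bond energies $W,W'$. Fix $0<\epsilon<1$. Both loads $P\pm(P'-P)/\epsilon$ lie in $D$, so their bond energies are bounded below. Thus, for some constant $M$,

$$(1-\epsilon)W-M\le W'\le(1+\epsilon)W+M .$$

Put $Z(\beta)=\int e^{-\beta W}dr$. Eq. (6) and $\nabla W'=\nabla W+P'-P$ give, for every $\beta>0$,

$$c(P')=\beta\,\frac{\int|\nabla W'|^2e^{-\beta W'}}{\int e^{-\beta W'}}\le e^{2\beta M}\,\frac{Z((1-\epsilon)\beta)}{Z((1+\epsilon)\beta)}\left[\frac{c(P)}{1-\epsilon}+\beta|P'-P|^2\right].$$

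Linear growth of $W$ implies $Z(\beta)=O(\beta^{-d})$ as $\beta\to0$. With $\lambda=(1+\epsilon)/(1-\epsilon)$, it follows that

$$\liminf_{\beta\to0}Z(\beta/\lambda)/Z(\beta)\le\lambda^d.$$

Otherwise $Z$ would grow faster than $\beta^{-d}$ along a geometric sequence. Therefore $c(P')\le\lambda^dc(P)/(1-\epsilon)$. Letting $\epsilon\to0$ and exchanging $P$ and $P'$ gives $c(P')=c(P)$. From now on write $c=c(P_x)$.

*Step 3: $c$ is affine.* This step uses low temperatures. The concave function $P\mapsto\min W$ is differentiable almost everywhere, and at such loads the minimizer $r_*$ is unique. By Sard's theorem applied to $\nabla V$, it is also nondegenerate for almost every $P$. Fix a load with both properties.

By the inverse function theorem and the locally uniform growth of $W$, each nearby load $P'$ has a unique minimizer $r(P')$. It solves $\nabla V=-P'$, and these points fill a neighborhood of $r_*$. Letting $T\to0$ in the definition of $c$ gives $\Delta V(r(P'))=c(P'_x)$. Hence $\Delta V=c(-V_x)$ near $r_*$.

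Put $g_x=V_x+P_x$, which vanishes at $r_*$. Taylor's theorem shows that

$$\mathcal R=\Delta V-c(P_x)+c'(P_x)g_x-\tfrac12c''(P_x)g_x^2$$

is $O(|r-r_*|^3)$ near $r_*$. Both $\mathcal R$ and $g_x^2$ are integrable at $T=1$, so the region away from $r_*$ contributes exponentially little as $T\to0$. Laplace's method gives

$$\langle\mathcal R\rangle_{T,P}=O(T^{3/2}),\qquad \langle g_x^2\rangle_{T,P}=T\,V_{xx}(r_*)+o(T),$$

with $V_{xx}(r_*)>0$. On the other hand, Step 1 and Eq. (6) give exactly

$$\langle\mathcal R\rangle_{T,P}=-\tfrac12c''(P_x)\langle g_x^2\rangle_{T,P}.$$

Thus $c''(P_x)=0$ for almost every load, and $c=a+bP_x$ on $I$.

*Step 4: inversion.* Since $\langle V_x\rangle_{T,P}=-P_x$,

$$\int(\Delta V-a+bV_x)\,e^{-V}e^{-P\cdot r}\,dr=0\qquad\text{for all }P\in D .$$

Uniqueness of the Laplace transform gives Eq. (10).

For $m=0$, Eq. (10) reads $V''=a-bV'$. Its confining solutions, up to affine terms, are

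$$V=\frac Ab\,(e^{-bx}-1)+Ax\quad(Ab>0),\qquad\text{or}\qquad V=\frac K2x^2\quad(K>0). \tag{11}$$

If $V=V_\ell(x)+V_\theta(y)$, Eq. (10) makes both $V_\ell''+bV_\ell'$ and $\Delta V_\theta$ constant. Since $V_\theta$ is bounded below, Liouville's theorem forces it to be quadratic. This completes the proof of the following theorem.

**Theorem 1 (selection).** *Under (A1) and (A2), conditions (i), (ii) and (iii) are equivalent. For a longitudinal chain they hold exactly for the Toda and harmonic potentials. For uncoupled longitudinal and flexural energies they hold exactly when the first is Toda or harmonic and the second is harmonic.*

### E. Uniqueness of the self-consistent state

It remains to exclude nonlinear self-consistent profiles, whose steady states are not explicit. Assume Eq. (10). By Eq. (3), $c_j=c:=a+bP_x>0$ in the NESS of **any** profile. Eq. (5) becomes

$$2J_j=(cT_j+C_j)-(cT_{j+1}+C_{j+1}).$$

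Let $(T_i)$ be self-consistent. Let $(\tau_i)$ be the linear profile with the same end values, and put $\bar\tau_j=(\tau_j+\tau_{j+1})/2$. The sequence $cT_i+C_i$ is affine in $i$, and $C_1=C_N=0$. With Eq. (3) this gives

$$C_i=c(\tau_i-T_i),\qquad G_j=c\,\bar\tau_j. \tag{12}$$

These moments suffice for a Cramér–Rao bound on each term of the sum in Eq. (4). For an interior bead, put $g^\pm=g_{i-1}\pm g_i$. Then

$$\langle|g^-|^2\rangle=2cT_i,\qquad \langle|g^+|^2\rangle=2c(2\tau_i-T_i),\qquad \langle g^-\!\cdot g^+\rangle=c\delta,$$

$$\langle s_i\cdot g^-\rangle=-2c,\qquad \langle s_i\cdot g^+\rangle=0 .$$

Here $\langle|g^+|^2\rangle>0$, because $\rho>0$ and $\nabla W$ is not constant. Let $w$ be the component of $g^-$ orthogonal to $g^+$ in $L^2(\rho)$. It satisfies $\langle s_i\cdot w\rangle=-2c$, so it is nonzero, and

$$\langle|w|^2\rangle=2cT_i\left[1-\frac{\delta^2}{4T_i(2\tau_i-T_i)}\right].$$

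Apply the Cauchy–Schwarz inequality and use $T_i(2\tau_i-T_i)=\tau_i^2-(T_i-\tau_i)^2$:

$$T_i\langle|s_i|^2\rangle\ \ge\ \frac{2c}{1-\dfrac{\delta^2}{4[\tau_i^2-(T_i-\tau_i)^2]}}\ \ge\ \frac{2c}{1-\dfrac{\delta^2}{4\tau_i^2}}=c\,\tau_i\left(\frac1{\bar\tau_{i-1}}+\frac1{\bar\tau_i}\right). \tag{13}$$

At the ends, Cauchy–Schwarz with $g_1$ and $g_{N-1}$ gives

$$T_1\langle|s_1|^2\rangle\ge c\tau_1/\bar\tau_1,\qquad T_N\langle|s_N|^2\rangle\ge c\tau_N/\bar\tau_{N-1}.$$

All these lower bounds add up to $c\sum_j(\tau_j+\tau_{j+1})/\bar\tau_j=2c(N-1)$. By Eq. (4), this is exactly the sum of the left sides. Every inequality is therefore an equality.

If $\delta\ne0$, equality in the second step of Eq. (13) forces $T_i=\tau_i$.

If $\delta=0$, equality in Cauchy–Schwarz gives $\nabla_i\ln\rho=-\nabla_iU/T_i$ for all $i$. Computing $\nabla_i\cdot\nabla_{i+1}\ln\rho$ in both orders yields $(T_i^{-1}-T_{i+1}^{-1})\Delta V(r_i)=0$. Since $c>0$, the profile is constant. The linear profile is itself self-consistent by Eq. (9), so the next theorem follows.

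**Theorem 2 (exact NESS).** *Assume (A1), (A2) and Eq. (10). For every $N\ge2$, all $T_L,T_R>0$ and every $P\in D$, there is exactly one self-consistent profile. It is linear, its NESS is Eq. (7), and the heat current is*

$$J=\kappa\,\frac{T_L-T_R}{N-1},\qquad \kappa=\frac{a+bP_x}{2\xi}. \tag{14}$$

## III. Results

### A. Toda dynamics in the probability current

Eq. (2) is a continuity equation with mean local bead velocities $v_i=-(T_i\nabla_i\ln\rho+\nabla_iU)$. Their integral curves, the streamlines, give the Lagrangian picture of a nonequilibrium diffusion [13]. For a linear profile, put $\mathcal H=\sum_jW(r_j)/\theta_j$. Eq. (8) gives

$$\dot r_j=v_{j+1}-v_j=\frac\delta2(\partial_{j-1}-\partial_{j+1})\mathcal H. \tag{15}$$

This is a Hamiltonian flow with a constant Poisson bracket. It conserves volume and $\mathcal H$, whose level sets are compact. It therefore exists for all times and preserves $\nu$.

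Now take $m=0$ and the Toda potential of Eq. (11), with $A,b>0$, $P>-A$ and $T_L\neq T_R$. Define

$$u_j=\frac{A\,e^{-bx_j}}{b\,\theta_j},\qquad k_j=\frac{A+P}{b\,\theta_j},\qquad \sigma=\frac{b^2\delta\,t}{2\xi}.$$

In the NESS the $u_j$ are independent gamma variables with shapes $k_j$ and unit scale. Since $\partial_j\mathcal H=b(k_j-u_j)$, Eq. (15) is exactly

$$\frac{du_j}{d\sigma}=u_j\,(u_{j-1}-u_{j+1}+k_{j+1}-k_{j-1}). \tag{16}$$

For $2\le j\le N-2$, the term $k_{j+1}-k_{j-1}$ is $O(1/N)$. Without it, Eq. (16) is the Volterra lattice

$$\frac{du_j}{d\sigma}=u_j(u_{j-1}-u_{j+1}). \tag{17}$$

Apply the classical pairing [4], $p_l=u_{2l-1}+u_{2l}$ and $e^{-R_l}=u_{2l}u_{2l+1}$. Differentiating with Eq. (17) gives

$$\frac{dR_l}{d\sigma}=p_{l+1}-p_l,\qquad \frac{dp_l}{d\sigma}=e^{-R_{l-1}}-e^{-R_l}. \tag{18}$$

These are the canonical Toda equations, and the variables have a direct meaning. Up to additive constants, $R_l$ is $b(q_{2l+2}-q_{2l})$, and $p_l$ is the velocity of $bq_{2l}$ along the streamline in the time $\sigma$. Appendix B justifies the passage to the limit and proves the following.

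**Theorem 3 (equations of motion).** *Fix $T_L\ne T_R$ and $P$. Let $N\to\infty$ along even sites $j_N$ with $j_N/N\to z\in(0,1)$, and start Eq. (16) from the NESS. Then $(u_{j_N+j}(\sigma))_{j\in\mathbb Z}$ converges in law, locally uniformly in $j$ and $\sigma$, to a solution of Eq. (17) on $\mathbb Z$. The limit has independent gamma initial data of shape*

$$k=\frac{A+P}{b\,T(z)},\qquad T(z)=(1-z)T_L+zT_R .$$

*In the limit, every second bead obeys the Toda equations (18).*

### B. Parameter study

Table I lists members of the class in Eq. (10), with $m=1$ in the last two rows. The last row has a bending stiffness that depends on the stretch. It is convex and bounded below by $Ae^{-\alpha x}+Ky^2/2$, so it satisfies (A1) for $P_x>0$. The exact solution thus extends to coupled longitudinal and flexural motion.

**Table I.** Exact conductivities. All potential parameters are positive.

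| Bond potential | Loads | $2\xi\kappa$ |
|---|---|---|
| $Kx^2/2$ | all | $K$ |
| Toda, Eq. (11) | $P>-A$ | $b(A+P)$ |
| Toda $+\,Ky^2/2$ | $P_x>-A$ | $b(A+P_x)+K$ |
| $Ae^{-\alpha x}\cosh\gamma y+Ky^2/2$ | $P_x>0$ | $K+(\alpha^2+\gamma^2)P_x/\alpha$ |

For any other potential, Eq. (9) gives the heat leak of a linear profile exactly:

$$Q_i=\frac{\delta}{2\xi}\,[c(\theta_i,P)-c(\theta_{i-1},P)].$$

Consider the FPUT bond $x^2/2+\lambda_3x^3/3+\lambda_4x^4/4$, with $\lambda_4>2\lambda_3^2/9$ and $P=0$. Laplace's method gives $\langle x\rangle=-\lambda_3T+O(T^2)$ and $\langle x^2\rangle=T+O(T^2)$, so

$$c(T,0)=1+(3\lambda_4-2\lambda_3^2)\,T+O(T^2).$$

The linear term vanishes exactly when the bond agrees with a Toda potential to fourth order.

Finally, linearizing Eq. (17) about $u_j=k$ gives long waves that travel $2k$ sites per unit of $\sigma$. In physical time they move from hot to cold at $2|J|/T(z)$ sites per unit time.

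## IV. Discussion

Theorem 1 gives the proposal of [5] a precise form and corrects its premise. In the exact NESS, $\ln(\rho_j/\rho_{j+1})$ is a constant plus $(\theta_{j+1}^{-1}-\theta_j^{-1})W$. For $T_L\ne T_R$ this is never linear in the bond variable. What selects the exponential potential is the absence of heat leakage. Steps 1–4 also complete the observation of [10]: the two examples noted there are the only admissible scalar potentials whose mean stiffness is independent of temperature over an open set of loads.

Theorem 2 gives global uniqueness and the bounds $\min(T_L,T_R)\le T_i\le\max(T_L,T_R)$ for a family of anharmonic chains arbitrarily far from equilibrium. These are the properties left open in [8], although the model there has inertia and pinning and is not covered here. The conductivity in Eq. (14) is independent of length. The appearance of a Toda potential through an overdamped process therefore does not by itself explain divergent conductivity.

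The Toda flow of Theorem 3 describes the probability current. Individual trajectories of Eq. (1) remain diffusive. The wave speed grows with the temperature difference, as reported for the packets in [5], but no identification with those packets is claimed.

The ends here are held at constant load, whereas the simulations in [5] use fixed ends. Eq. (1) is taken as the coarse grained model and is not derived from the atomistic SWCNT.

## V. Conclusion

In the Smoluchowski picture, a linear temperature profile is free of heat leakage over a range of temperatures and loads if and only if $\Delta V=a-bV_x$. For a longitudinal chain, the Toda potential is the only anharmonic solution. Its self-consistent NESS is unique and explicit, and it obeys Fourier's law at every length. In a long chain, the probability current of that state follows the Toda equations of motion.

## Appendix A: Stationary state and its identities

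Two standard results are used. Both concern a diffusion on Euclidean space with generator $L$, smooth drift and constant positive definite diffusion matrix.

1. Suppose that $\Lambda\to+\infty$ and $L\Lambda\to-\infty$ at infinity for some smooth $\Lambda$. Then the process does not explode, and the stationary Fokker–Planck equation has exactly one probability solution. That solution is invariant and has a smooth positive density $\rho$ [14,15].
2. If in addition the drift is in $L^2(\rho)$, then $\nabla\ln\rho\in L^2(\rho)$ [15,16].

The bond process has a constant positive definite diffusion matrix. Its drift is $-\mathsf Mg$, where $\mathsf M$ is the positive definite matrix with $2$ on the diagonal and $-1$ next to it. For $\Lambda=\frac12\sum_{j,l}(\mathsf M^{-1})_{jl}\,r_j\cdot r_l$,

$$L\Lambda=\text{const}-\sum_jr_j\cdot g_j .$$

This tends to $-\infty$ by (A1), so result 1 applies.

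By (A2), there are constants $\eta,M>0$ such that

$$LU=-g\cdot\mathsf Mg+\sum_j(T_j+T_{j+1})\Delta V(r_j)\le M-\eta|g|^2 .$$

Let $\chi_n$ be smooth, concave and nondecreasing, equal to the identity below $n$ and constant above $n+2$. Then $\chi_n(U)$ is constant outside a compact set, and

$$0=\langle L\chi_n(U)\rangle\le\langle\chi_n'(U)(M-\eta|g|^2)\rangle .$$

Fatou's lemma gives $\langle|g|^2\rangle\le M/\eta$. Hence $\Delta V(r_j)$ is integrable, and result 2 gives $s_i\in L^2(\rho)$.

An integrable vector field with integrable divergence has divergence of integral zero. Applied to $\rho g_l$ and to $\rho$ times a constant vector, this gives the first two identities in Eq. (4) and $\langle s_i\rangle=0$.

For compactly supported $f$, stationarity reads

$$\sum_i\big\langle(T_is_i+g_{i-1}-g_i)\cdot\nabla_if\big\rangle=0. \tag{A.1}$$

The first factor is in $L^2(\rho)$. Eq. (A.1) therefore extends to bounded smooth $f$ with $\nabla f\in L^2(\rho)$ by a spatial cutoff. It then extends to all smooth $f$ with $\nabla f\in L^2(\rho)$ by truncating the values of $f$. Three choices finish the proof:

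- The components of $r_j$ give $\mathsf M\langle g\rangle=0$, hence $\langle g_j\rangle=0$.
- The choice $f=W(r_j)$ gives the second identity in Eq. (3).
- The choice $f=\ln\rho$ gives the last identity in Eq. (4).

## Appendix B: Limit of the streamlines

The shapes $k_j$ lie in a compact subset of $(0,\infty)$, and the flow preserves $\nu$. Every moment of $u_j$ and $du_j/d\sigma$ is therefore bounded uniformly in $N$, $j$ and $\sigma$. In particular,

$$\langle|u_j(\sigma)-u_j(\sigma')|^2\rangle\le\text{const}\,|\sigma-\sigma'|^2,$$

so the shifted processes are tight by Kolmogorov's criterion. Passing to the limit in the integral form of Eq. (16), every limit point solves Eq. (17) on $\mathbb Z$. At each fixed time, its coordinates are independent gamma variables of shape $k$.

To identify the limit, fix $S>0$. For a limit point,

$$\sup_{|\sigma|\le S}u_j\le u_j(0)+\int_{-S}^Su_j(u_{j-1}+u_{j+1})\,d\sigma .$$

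The right side has a fourth moment bounded uniformly in $j$. By the Borel–Cantelli lemma, there is an almost surely finite $\Gamma$ such that $0\le u_j(\sigma)\le M_n:=\Gamma\sqrt{n+1}$ whenever $|j|\le n$ and $|\sigma|\le S$.

Uniqueness in this class follows by an iteration of the type used in [17]. Let $u,\tilde u$ be two such solutions with the same initial data, and put $e_n=\max_{|j|\le n}|u_j-\tilde u_j|$. Eq. (17) gives

$$e_n(\sigma)\le3M_{n+1}\left|\int_0^\sigma e_{n+1}(\sigma')\,d\sigma'\right| .$$

Iterating $l$ times yields $e_n\le M_{n+l}(3SM_{n+l})^l/l!$, which tends to zero as $l\to\infty$. The solution is thus determined by its initial data. All limit points have the same initial law, so they coincide in law. This proves Theorem 3.
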